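\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{setup}{Setup}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbf{k}}
\newcommand{\B}{\overline{B_\Lambda}}

\begin{document}

\title[Finiteness theorems for star algebras]{Finiteness theorems for $2$-representation-finite quadratic monomial algebras without semi-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $2$-representation-finite quadratic monomial algebra $\Lambda$ is determined by a bipartite graph $\B$. We show, with no hypothesis on the graph, the characteristic or the Calabi--Yau dimension, that the number of vertices of $\B$ is bounded by a polynomial in its second eigenvalue. In particular, only finitely many reflexive graphs occur. We also obtain finiteness when the vertices on just one side of $\B$ have equal degrees, or bounded degrees.
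\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background}
The $n$-representation-finite algebras \cite{IO11} play the role of Dynkin quivers in higher Auslander--Reiten theory. Sand\o y and Thibault \cite{ST24} began the classification of the quadratic monomial ones. For $n=2$ they reduced it to \emph{$(r,s)$-star algebras} $\Lambda=\K S_{(r,s)}/\mathrm I$, where the quiver $S_{(r,s)}$ has arrows
\[
a_i\colon x_i\to z\quad(1\le i\le r),\qquad b_j\colon z\to y_j\quad(1\le j\le s).
\]
Such an algebra is encoded by the bipartite graph $\B$ in which $x_i$ is joined to $y_j$ when $a_ib_j\notin\mathrm I$.

Jacobsen, Sand\o y and Vaso \cite[Theorem 1.1]{JSV24} proved that if $\Lambda$ is $2$-representation-finite and $\B$ is semi-regular of bidegree $(\Sigma_1,\Sigma_2)$, then
\begin{equation}\label{eq:JSV}
r\Sigma_1=s\Sigma_2\quad\text{and}\quad \Sigma_1\Sigma_2+r+s-r\Sigma_1\in\{1,2,3,4\}.
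\end{equation}
Together with their analysis of the value $4$, this leaves finitely many semi-regular graphs. They showed that these graphs are \emph{reflexive}, meaning that the second eigenvalue is at most $2$. In characteristic zero they determined the regular and the edge-transitive ones. Their method needs both sides of the graph to be regular, and gives no bound on $r+s$ otherwise.

\subsubsection*{Main results}
We bound $r+s$ without assuming semi-regularity. Part (a) of the following theorem applies to every $2$-representation-finite star algebra.

\begin{thm}[Theorems \ref{thm:a}, \ref{thm:b} and \ref{thm:c}]\label{thm:main}
There is an absolute, effectively computable constant $C$ with the following property. Let $\Lambda$ be a $2$-representation-finite $(r,s)$-star algebra over an algebraically closed field, and let $G$ be $\B$ or its bipartite complement.
\begin{enumerate}
\item[(a)] If $\lambda_2$ is the second largest eigenvalue of $G$, then $r+s\le C\max\{2,\lambda_2\}^{19}$.
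\item[(b)] If $x_1,\dots,x_r$ all have the same degree in $G$, then $r+s\le C$.
\item[(c)] If $x_1,\dots,x_r$ have degree at most $\Delta\ge1$ in $G$, then $r+s\le \exp(C\Delta^3)$.
\end{enumerate}
Parts (b) and (c) also hold with $y_1,\dots,y_s$ in place of $x_1,\dots,x_r$.
\end{thm}

We have not tried to optimize the bounds. The proof starts from the Coxeter polynomial computation of \cite[Section 4]{JSV24}, where the all-ones vector is a bi-eigenvector. We expand that vector over all eigenspaces instead, and obtain a rational function whose zeros lie in $(0,4]$. A growth estimate for this function limits the number of eigenvalues that are bounded away from $2$ from above. Large parts of the graph must then be Dynkin or extended Dynkin diagrams. On the other hand, selfinjectivity of the preprojective algebra imposes a connectivity condition which long Dynkin diagrams violate.

Theorem \ref{thm:main} is not a classification. It does not decide whether an example that is not semi-regular exists \cite[Question 1]{JSV24}, and it leaves open the following weaker problem.

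\begin{question}\label{q}
Are there only finitely many $2$-representation-finite star algebras?
\end{question}

\subsubsection*{Applications}
The next statement follows at once from Theorem \ref{thm:main}.

\begin{cor}
Only finitely many reflexive graphs, and only finitely many graphs that are regular on one side, have the form $\B$ with $\Lambda$ being $2$-representation-finite. Question \ref{q} has a positive answer if and only if the second eigenvalue of $\B$ is bounded over all such $\Lambda$.
\end{cor}

Reflexivity is stated without a regularity assumption in \cite[Corollary 5.10(a)]{JSV24}. The proof given there passes through the semi-regular case, so we do not use that statement.

\subsubsection*{Outline of the paper}
Section \ref{s:back} collects the tools. In Section \ref{s:pre} we derive connectivity properties and a system of vertex weights from the preprojective algebra. Section \ref{s:spec} contains the spectral estimates, and Section \ref{s:main} proves Theorem \ref{thm:main}.

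\section{Background}\label{s:back}

\subsection{Conventions and notation}
The field $\K$ is algebraically closed, of any characteristic. Paths are composed from left to right. All constants implied by $O(\cdot)$ are absolute and effective.

Let $G$ be a bipartite graph with sides $X$ and $Y$. We call the elements of $X$ \emph{rows} and those of $Y$ \emph{columns}, and put $r=|X|$, $s=|Y|$ and $n=r+s$. We write $E$ for the edge set, $R$ for the $r\times s$ biadjacency matrix and $G^c$ for the bipartite complement. The singular values $\lambda_1\ge\dots\ge\lambda_{\min(r,s)}$ of $R$ are the largest eigenvalues of $G$. The neighbourhood of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For a row $i$ and a column $j$ we put
\[
G_{ij}=G-N[i]-N[j].
\]

\subsection{Spectral graph theory}
Singular values do not increase on passing to a submatrix. If two matrices differ by a matrix of rank one, then the $(a+1)$-st singular value of either is at most the $a$-th of the other. A graph is \emph{cyclotomic} if its largest eigenvalue is at most $2$.

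\begin{prop}\label{prop:smith}
\begin{enumerate}
\item[(a)] \cite{Smi70} The connected cyclotomic graphs are the simply laced Dynkin and extended Dynkin diagrams.
\item[(b)] \cite{CDG82} A graph which is not cyclotomic has an induced subgraph on at most $10$ vertices which is not cyclotomic.
\end{enumerate}
\end{prop}

We use the following consequences of (a) freely. In a cyclotomic graph all degrees are at most $4$, a vertex of degree $4$ lies in a component $K_{1,4}$, and every cycle is a component. Each component has at most six vertices of degree different from $2$. The six middle vertices of any path on $12$ vertices have degree $2$.

Fix $c_0>0$ such that $\lambda_1^2\ge4+c_0$ for every non-cyclotomic graph on at most $10$ vertices. For a real matrix $\Phi$, let $k(\Phi)$ be the number of singular values whose square is at least $4+c_0$. If $\Phi$ has entries in $\{0,\pm1\}$, its support is a bipartite graph with signed edges. We call an induced subgraph of it \emph{uniform} if all its edges have the same sign.

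\begin{lem}\label{lem:delete}
Let $\Phi$ be a $\{0,\pm1\}$-matrix with support $F$ and at most $D\ge1$ nonzero entries in each row. There is a set $Z$ of $O(Dk(\Phi))$ vertices such that every uniform subgraph of $F-Z$ is cyclotomic.
\end{lem}

\begin{proof}
Take a maximal family of vertex-disjoint, uniform, non-cyclotomic subgraphs on at most $10$ vertices, and let $Z$ be their union. By Proposition \ref{prop:smith}(b) it suffices to bound the size of the family. Draw an arrow between distinct members $H\to H'$ if a row of $H$ is adjacent to a column of $H'$. All out-degrees are at most $10D$, so the family can be properly coloured with $20D+1$ colours. A colour class gives a block diagonal submatrix of $\Phi$ in which every block has squared norm at least $4+c_0$. Hence each class has at most $k(\Phi)$ members.
\end{proof}

\begin{lem}\label{lem:path}
Let $F$ be a graph of maximum degree at most $D\ge1$, and let $U,Z$ be vertex sets with $Z\ne\emptyset$. Assume that $F[U\setminus Z]$ is cyclotomic and that all but at most one of its components have a neighbour in $Z$. If $|U\setminus Z|>500D|Z|$, then $F[U\setminus Z]$ contains a path on $12$ vertices with no neighbour in $Z$.
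\end{lem}

\begin{proof}
There are at most $2D|Z|$ components. Delete the vertices that have a neighbour in $Z$ or whose degree in $F[U\setminus Z]$ is not $2$. This removes at most $13D|Z|$ vertices and leaves at most $41D|Z|$ paths and cycles. One of them has at least $12$ vertices.
\end{proof}

\begin{lem}\label{lem:round}
Let $G$ be bipartite with $\lambda_2\le\lambda$. There are $X_1\subseteq X$ and $Y_1\subseteq Y$, both empty or both nonempty, such that $R-\mathbf 1_{X_1}\mathbf 1_{Y_1}^\top$ has at most $16\lambda^2(1+\lambda)^2$ nonzero entries in each row and each column.
\end{lem}

\begin{proof}
By Perron--Frobenius there is a nonnegative matrix $L$ of rank at most one with $\|R-L\|\le\lambda$. Let $L_{ab}\le1+\lambda$ be its largest entry, and put $X_1=\{i\mid L_{ib}>1/2\}$ and $Y_1=\{j\mid L_{aj}>1/2\}$. Outside $X_1\times Y_1$ we have $L_{ij}\le1/2$. Inside it we have $L_{ij}=L_{ib}L_{aj}/L_{ab}>1/(4+4\lambda)$. Thus $|R_{ij}-L_{ij}|\ge1/(4+4\lambda)$ wherever $R$ differs from $\mathbf 1_{X_1}\mathbf 1_{Y_1}^\top$. The claim follows because each row and column of $R-L$ has norm at most $\lambda$.
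\end{proof}

\subsection{Higher-dimensional homological algebra}
Let $\Lambda$ be a star algebra. Its \emph{relation graph} is $G=(\B)^c$, so that $i\sim j$ if and only if $a_ib_j\in\mathrm I$. Add to $S_{(r,s)}$ an arrow $c_{ji}\colon j\to i$ for each edge of $G$. The $3$-preprojective algebra $\Pi$ of $\Lambda$ is the Jacobian algebra of the potential $\sum_{i\sim j}a_ib_jc_{ji}$. Its relations are
\begin{equation}\label{eq:rel}
a_ib_j=0\ \ (i\sim j),\qquad \sum_{j\in N(i)}b_jc_{ji}=0\ \ (i\in X),\qquad \sum_{i\in N(j)}c_{ji}a_i=0\ \ (j\in Y).
\end{equation}
We grade $\Pi$ by path length.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(a)] \cite[Proposition 3.9]{HI11} $\Lambda$ is $2$-representation-finite if and only if $\Pi$ is finite-dimensional and selfinjective.
\item[(b)] \cite[Theorem 3.7]{HI11} In that case, for each vertex $v$ the complex
\[
\Pi e_v\to\bigoplus_{v\to v'}\Pi e_{v'}\to\bigoplus_{v''\to v}\Pi e_{v''}\to\Pi e_v\to S_v\to0
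\]
is exact, and so is its analogue for right modules. The first and third maps are given by the arrows, and the second by the second derivatives of the potential.
\item[(c)] \cite[Theorem 4.2]{HI11} A selfinjective quiver with potential remains selfinjective after mutation at a vertex that is fixed by the Nakayama permutation and lies on no loop or $2$-cycle.
\item[(d)] \cite{ST24}, see \cite[Proposition 5.6]{JSV24}. If $\Lambda$ is $2$-representation-finite and $(r,s)\ne(1,1)$, then $r,s\ge4$ and all degrees in $G$ and $G^c$ are at least $2$.
\end{enumerate}
\end{prop}

\section{The preprojective algebra of a star algebra}\label{s:pre}

\subsection{Setup}
Call a bipartite graph \emph{admissible} if it is the relation graph of a $2$-representation-finite star algebra with $(r,s)\ne(1,1)$. The following is in force for the rest of the paper.

\begin{setup}
$G$ is an admissible graph and $\Pi$ is the corresponding preprojective algebra. We write $Q$ for the adjacency matrix of the quiver of $\Pi$, and put
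\[
H(t)_{vw}=\sum_{m\ge0}\dim(e_v\Pi_me_w)\,t^m,\qquad M(t)=(1-t^3)I-tQ+t^2Q^\top .
\]
\end{setup}

The next identity is of the kind known for almost Koszul algebras \cite{BBK02}. Homogeneity and part (b) also appear in \cite[Proposition 3.11]{JSV24}. We include a short proof.

\begin{prop}\label{prop:hilb}
\begin{enumerate}
\item[(a)] The Nakayama permutation $\sigma$ of $\Pi$ fixes $z$. If $P_\sigma$ is its matrix, then $H(t)M(t)=I-t^{3\ell}P_\sigma$ for some integer $\ell\ge2$.
\item[(b)] Admissibility is preserved by exchanging the two sides and by passing to $G^c$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let the socle of $e_v\Pi$ lie in $e_v\Pi_{h_v-3}e_{\sigma v}$. Let $S$ be the matrix with entry $t^{h_v}$ at $(v,\sigma v)$ and zeros elsewhere. The kernel of the first map in Proposition \ref{prop:known}(b) is $(\operatorname{soc}\Pi)e_v$. Taking Euler characteristics of the left and right versions gives $HM=I-S=MH$. Hence $SM=MS$, that is,
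\[
t^{h_v}M_{\sigma v,\sigma w}=t^{h_w}M_{vw}.
\]
An off-diagonal entry $M_{vw}$ is $-t$ if there is an arrow $v\to w$, and is $t^2$ or $0$ otherwise. So an arrow $v\to w$ forces an arrow $\sigma v\to\sigma w$ and $h_v=h_w$. Therefore $\sigma$ is a quiver automorphism and $h_v=h$ is constant. Only $z$ has at least two incoming and at least two outgoing arrows, so $\sigma z=z$. Closed paths have length divisible by $3$, so $h=3\ell$. Since $\Pi_1\ne0$, we have $\ell\ge2$.

(b) Passing to $\Pi^{\mathrm{op}}$ exchanges the sides. Mutation at $z$ gives the potential
\[
\sum_{i\sim j}[a_ib_j]c_{ji}+\sum_{i,j}[a_ib_j]b_j^*a_i^*,
\]
whose reduced part is $\sum_{i\not\sim j}[a_ib_j]b_j^*a_i^*$. This is the potential of $G^c$ with the sides exchanged. Now apply Proposition \ref{prop:known}(a) and (c).
\end{proof}

In particular, it suffices to prove Theorem \ref{thm:main} for admissible graphs, and to prove parts (b) and (c) for the rows.

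\subsection{Connectivity}
That no two vertices have the same neighbours goes back to \cite{ST24}. We need more.

\begin{prop}\label{prop:conn}
\begin{enumerate}
\item[(a)] If $v\ne w$ lie on the same side, then $N(v)\not\subseteq N(w)$.
\item[(b)] For every row $i$ and column $j$, the graph $G_{ij}$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
Put $h_m(v)=\dim e_i\Pi_me_v$, and let $\chi$ denote the number of vertices of a graph minus its number of edges. We have $h_1(z)=1$, and $h_2(j)$ is $1$ if $j\not\sim i$ and $0$ otherwise. As $3\ell>5$, Proposition \ref{prop:hilb}(a) gives $h_3(i)=0$ and
\begin{align*}
h_3(k)&=|N(k)\setminus N(i)|-1\qquad(k\in X,\ k\ne i),\\
h_4(z)&=\sum_{k\in X}h_3(k)-\sum_{l\in Y}h_2(l)+1=1-\chi(G-N[i]),\\
h_5(j)&=h_4(z)-\sum_{k\in N(j)}h_3(k)+h_2(j)=1-\chi(G_{ij}).
\end{align*}
The inequality $h_3(k)\ge0$ proves (a) for rows, and columns are symmetric.

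By \eqref{eq:rel}, the space $e_i\Pi_5e_j$ has one generator $a_ib_lc_{lk}a_kb_j$ for each edge $kl$ of $G_{ij}$. The relations say that the edges at each vertex sum to zero. If $G_{ij}$ has $c$ components, then its incidence matrix has rank $|V(G_{ij})|-c$ over any field, because $G_{ij}$ is bipartite. So $h_5(j)=c-\chi(G_{ij})$, and $c=1$.
\end{proof}

\begin{lem}\label{lem:cut}
Let $U$ be a set of vertices and let $v_1,\dots,v_6$ be a path in $G-U$. Assume that each $v_a$ has exactly two neighbours outside $U$ and is adjacent to all vertices of $U$ on the opposite side. Then $G-U$ has at most $8$ vertices.
\end{lem}

\begin{proof}
The vertices $v_3$ and $v_4$ lie outside $N[v_1]\cup N[v_6]$, and all their other neighbours lie inside it. By Proposition \ref{prop:conn}(b), they are the only vertices outside $N[v_1]\cup N[v_6]$. This last set has at most six vertices outside $U$.
\end{proof}

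\subsection{Weights}
Put $T=t^3$ and $A(T)=H(t)_{zz}$. Then $A$ is a polynomial of degree $\ell-1$ with nonnegative coefficients. Define vectors of polynomials by $H(t)_{zj}=t\,\mathbf y(T)_j$ and $H(t)_{zi}=t^2\mathbf x(T)_i$. Let $u\in\mathbb R^X$ and $w\in\mathbb R^Y$ be the all-ones vectors. Row $z$ of Proposition \ref{prop:hilb}(a) reads
\begin{equation}\label{eq:row}
\begin{gathered}
(1-T)\mathbf y+TR^\top\mathbf x=Aw,\qquad R\mathbf y-(1-T)\mathbf x=Au,\\
(1-T)A-Tu^\top\mathbf x+Tw^\top\mathbf y=1-T^\ell .
\end{gathered}
\end{equation}
Define the \emph{weight} of $v\in X\cup Y$ to be $\omega_v=\dim e_z\Pi e_v/\dim e_z\Pi e_z$.

\begin{lem}\label{lem:weights}
Every neighbourhood $N(v)$ has total weight $1$. The two sides have the same total weight $\kappa$. If $i\sim j$, then $\omega_i+\omega_j\le1$.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:row} at $T=1$. It shows that each side has total weight $\sum_{i\sim j}\omega_i\omega_j$. For $i\sim j$, the composite
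\[
e_z\Pi e_i\xrightarrow{\ \cdot a_i\ }e_z\Pi e_z\xrightarrow{\ \cdot b_j\ }e_z\Pi e_j
\]
is zero. The second map is onto. The first is injective, since $a_i$ is the only arrow leaving $i$ and the socle of $e_z\Pi$ lies at $z$.
\end{proof}

\begin{prop}\label{prop:dominate}
Assume $n>8$, and let $Z$ be a set of vertices such that $G-Z$ is cyclotomic. Then only $O(|Z|)$ vertices of $G-Z$ have no neighbour in $Z$.
\end{prop}

\begin{proof}
Let $W$ be the set of vertices of $G-Z$ that have a neighbour in $Z$ and weight at least $3^{-12}$. By Lemma \ref{lem:weights}, $|W|\le3^{12}|Z|$. Hence $O(|Z|)$ vertices lie within distance $11$ of $W$ in $G-Z$. Suppose that some other vertex $v_1$ of $G-Z$ has no neighbour in $Z$.

Then $v_1$ has degree at most $4$, so it has a neighbour $v_2$ of weight at least $1/4$. As $v_2\notin W$, it has no neighbour in $Z$. Suppose that $v_{a-1}$ and $v_a$ have been chosen. The at most three neighbours of $v_a$ other than $v_{a-1}$ have total weight $1-\omega_{v_{a-1}}\ge\omega_{v_a}$, so one of them, $v_{a+1}$, has weight at least $\omega_{v_a}/3$. In this way we get a non-backtracking walk $v_1,\dots,v_{12}$ in $G-Z$ with no neighbour in $Z$.

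If the walk is a path, its six middle vertices have degree $2$ in $G$. Otherwise it contains a cycle, all of whose vertices have degree $2$ in $G$. This cycle has length at least $6$ by Proposition \ref{prop:conn}(a). In both cases Lemma \ref{lem:cut} with $U=\emptyset$ gives $n\le8$, a contradiction.
\end{proof}

\section{The spectrum of an admissible graph}\label{s:spec}

\subsection{A rational function}
For $\mu\ge0$, let $u_\mu$ and $w_\mu$ be the orthogonal projections of $u$ and $w$ to the $\mu^2$-eigenspaces of $RR^\top$ and $R^\top R$. By Lemma \ref{lem:weights} we have $u\in\operatorname{Im}R$ and $w\in\operatorname{Im}R^\top$, so $u_0=0$ and $w_0=0$. Put
\[
q_\mu=|u_\mu|^2+|w_\mu|^2-u_\mu^\top Rw_\mu,\qquad \varphi(\xi)=1+\sum_{\mu>0}\frac{q_\mu}{\mu^2-\xi}.
\]
By Cauchy--Schwarz, $q_\mu\ge0$ for $\mu\le2$, and $\sum_\mu|q_\mu|\le n+rs\le n^2$. Also $\sum_\mu q_\mu=n-|E|$.

\begin{prop}\label{prop:phi}
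\begin{enumerate}
\item[(a)] $A(T)\,\varphi(2-T-T^{-1})=1+T+\dots+T^{\ell-1}$. All zeros of $\varphi$ lie in $(0,4]$.
\item[(b)] $\varphi(0)=\ell/A(1)=1-\kappa+\sum_v\omega_v^2$.
\item[(c)] If $\lambda_a>2$, then $\lambda_a$ is a simple singular value and $(-1)^aq_{\lambda_a}>0$.
\item[(d)] $n\le4\min(r,s)$.
\item[(e)] $\varphi(0)\le(n+1)\varphi(-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\xi=2-T-T^{-1}$. The first two equations in \eqref{eq:row} give
\begin{align*}
\mathbf y/A&=(R^\top R-\xi)^{-1}\bigl(R^\top u+(T^{-1}-1)w\bigr),\\
T\mathbf x/A&=(RR^\top-\xi)^{-1}\bigl(Rw-(1-T)u\bigr).
\end{align*}
The third then becomes $(1-T)A\varphi(\xi)=1-T^\ell$. So every zero of $\varphi$ comes from an $\ell$-th root of unity $T\ne1$.

(b) Letting $T\to1$ gives $\varphi(0)=\ell/A(1)$, as well as
\[
\omega|_Y=\sum_\mu\mu^{-2}R^\top u_\mu,\qquad \omega|_X=\sum_\mu\mu^{-2}Rw_\mu .
\]
Hence $\sum_v\omega_v^2=\sum_\mu\mu^{-2}(|u_\mu|^2+|w_\mu|^2)$ and $\kappa=\sum_\mu\mu^{-2}u_\mu^\top Rw_\mu$.

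(c), (d) Put $m=\min(r,s)$. The submatrix of $M(t)$ indexed by $X\cup Y$ has determinant $(1-T)^{|r-s|}T^m\prod_{a\le m}(\lambda_a^2-\xi)$. Its Schur complement is $1/(M^{-1})_{zz}=(1-T)\varphi(\xi)$. By Proposition \ref{prop:hilb}(a), all roots of $\det M(t)$ lie on the unit circle. So the polynomial
\[
\varphi(\xi)\prod_{a\le m}(\lambda_a^2-\xi)
\]
has all its $m$ roots in $[0,4]$. Their sum is $\sum_a\lambda_a^2+\sum_\mu q_\mu=n$, which proves (d). A factor with $\lambda_a>2$ must cancel against a pole of $\varphi$, and all poles are simple. So $\lambda_a$ is simple and $q_{\lambda_a}\ne0$. The signs are as stated because $\varphi(\infty)=1$ and $\varphi$ has no zero in $(4,\infty)$.

(e) By (a), $A$ vanishes at every $\ell$-th root of unity $\zeta\ne1$ for which $2-\zeta-\zeta^{-1}$ is not a zero of $\varphi$. So it is nonzero at no more than $2m+1\le n+1$ of the $\ell$-th roots of unity. Moreover $|A(\zeta)|\le A(1)$. By Fourier inversion, each coefficient of $A$ is at most $(n+1)A(1)/\ell=(n+1)/\varphi(0)$. Now evaluate (a) at a positive $T$ with $T+T^{-1}=3$.
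\end{proof}

\begin{remark}
If $G$ is semi-regular, then $\varphi(\xi)=(p-\xi)/(\Sigma_1\Sigma_2-\xi)$ with $p=\Sigma_1\Sigma_2+r+s-r\Sigma_1$. Thus Proposition \ref{prop:phi} is the form that \eqref{eq:JSV} takes for an arbitrary graph.
\end{remark}

\begin{lem}\label{lem:match}
We can write $\varphi(\xi)=\prod_x(p_x-\xi)/(x-\xi)$, where $x$ runs over the poles of $\varphi$ and $0<p_x\le4$, in such a way that $p_x<x$ for all but at most one pole $x\le4$.
\end{lem}

\begin{proof}
As $\varphi(\infty)=1$, it has as many zeros as poles. At every pole $\mu^2\le4$ we have $q_\mu>0$, so there is a zero between any two consecutive such poles. Match that zero with the larger of the two poles, and match the remaining zeros and poles arbitrarily.
\end{proof}

\subsection{Eigenvalues greater than $2$}

\begin{prop}\label{prop:growth}
For every real $\rho\ge4$ we have
\[
\sum_{4<\lambda_a^2\le\rho}(\lambda_a^2-4)\ \le\ 3\rho\Bigl(\log(2n^3)+\sum_{\lambda_a^2>\rho}\log\frac{2\lambda_a^2}{\rho}\Bigr).
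\]
\end{prop}

\begin{proof}
There are at most $n/2$ poles, so some $\xi\in[2\rho,3\rho]$ has distance at least $\rho/(2n)$ from all of them. Then $|\varphi(\xi)|\le1+2n^3/\rho\le n^3$.

We bound the absolute values of the factors in Lemma \ref{lem:match} from below. A pole $x\le4$ contributes at least $1$, with at most one exception, which contributes at least $(\xi-4)/\xi\ge1/2$. A pole with $4<x\le\rho$ contributes at least
\[
\frac{\xi-4}{\xi-x}\ge\exp\Bigl(\frac{x-4}{3\rho}\Bigr).
\]
A pole $x>\rho$ contributes at least $\rho/(2x)$. By Proposition \ref{prop:phi}(c), the poles greater than $4$ are exactly the numbers $\lambda_a^2>4$, and these are distinct. Taking logarithms finishes the proof.
\end{proof}

\begin{cor}\label{cor:few}
Put $\lambda=\max\{2,\lambda_2\}$. Then $k(R)=O(\lambda^2\log n)$ and $k(R)=O(|E|/\log n)$.
\end{cor}

\begin{proof}
For the first bound take $\rho=\lambda^2$ and use $\lambda_1\le n$.

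For the second we may assume that $n$ is large. Let $\rho$ run over the powers of $2$ in $[n^{1/4},n^{1/2}]$. For each $x>0$, the sum of $\rho\log(2x/\rho)$ over these $\rho<x$ is $O(x)$. Since $\sum_a\lambda_a^2=|E|$, one of the values of $\rho$ satisfies
\[
\rho\sum_{\lambda_a^2>\rho}\log(2\lambda_a^2/\rho)=O(|E|/\log n).
\]
At most $|E|/\rho$ of the $\lambda_a^2$ exceed $\rho$. Hence
\[
k(R)=O\bigl(n^{1/2}\log n+|E|/\log n+|E|n^{-1/4}\bigr).
\]
The claim follows since $|E|\ge n$ by Proposition \ref{prop:known}(d).
\end{proof}

\section{$2$-representation-finite quadratic monomial algebras}\label{s:main}

\subsection{The second eigenvalue}

\begin{thm}\label{thm:a}
Every admissible graph satisfies $n=O(\lambda^{19})$, where $\lambda=\max\{2,\lambda_2\}$.
\end{thm}

\begin{proof}
Assume $n>8$. Take $X_1,Y_1$ from Lemma \ref{lem:round}, put $\Phi=R-\mathbf 1_{X_1}\mathbf 1_{Y_1}^\top$, and let $F$ be the support of $\Phi$. Its degrees are bounded by some $D=O(\lambda^4)$ with $D\ge1$. Put $V=X_1\cup Y_1$ and let $U$ be the set of all other vertices. The edges of $F$ meeting $U$ are positive, and they are exactly the edges of $G$ meeting $U$. The edges of $F$ inside $V$ are negative, and $F[V]=G^c[V]$.

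By Corollary \ref{cor:few}, $k(\Phi)\le k(R)+1=O(\lambda^2\log n)$. Let $Z$ be given by Lemma \ref{lem:delete}. We bound $|U|$ first and then $|V|$.

Choose a row $i$ and a column $j$, both in $V$ if $V\ne\emptyset$. Add $i$, $j$ and their $F$-neighbours to $Z$, so that $|Z|=O(D\lambda^2\log n)$. The vertex set of $G_{ij}$ contains $U\setminus Z$ and is contained in $U\cup Z$. Since $G_{ij}$ is connected, all but at most one of the components of the cyclotomic graph $F[U\setminus Z]$ have an $F$-neighbour in $Z$.

Suppose that $|U\setminus Z|>500D|Z|$. Lemma \ref{lem:path} gives a path on $12$ vertices in $U\setminus Z$ with no $F$-neighbour in $Z$. This path, together with any one further vertex outside $Z$, induces a uniform and hence cyclotomic subgraph of $F$. So its six middle vertices have degree $2$ in $F$, and therefore in $G$. This contradicts Lemma \ref{lem:cut}, applied with the empty set. Hence $|U|=O(D|Z|)$.

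Let $Z'$ consist of $Z$, $U$ and the $F$-neighbours of $U$, so that $|Z'|=O(D^2|Z|)$. If $Z'$ contains a whole side, then $n\le4|Z'|$ by Proposition \ref{prop:phi}(d). Otherwise choose a row $i'$ and a column $j'$ outside $Z'$, and add them and their $F$-neighbours to $Z'$. The graph $(G^c)_{i'j'}$ is an induced subgraph of $F[V]$ containing $V\setminus Z'$. It is connected, because $G^c$ is admissible.

If $|V\setminus Z'|>500D|Z'|$, then Lemma \ref{lem:path} gives a path on $12$ vertices in $V\setminus Z'$ whose six middle vertices have degree $2$ in $F$. In $G^c$, each of these six has two neighbours in $V$ and is adjacent to all vertices of $U$ on the opposite side. Lemma \ref{lem:cut} for $G^c$ and $U$ gives $|V|\le8$, which is absurd.

In all cases $n=O(D^3|Z|)=O(\lambda^{18}\log n)$, and the theorem follows.
\end{proof}

\subsection{Graphs that are regular on one side}
In this subsection all rows of $G$ have degree $d$. Replacing $G$ by $G^c$ if necessary, we assume $s\ge2d$. Summing Lemma \ref{lem:weights} over the columns gives $\kappa=s/d$.

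\begin{lem}\label{lem:two}
We have $\lambda_2^2\le d+2$ and $\lambda_3\le2$.
\end{lem}

\begin{proof}
From $Rw=du$ we get $u_\mu=Rw_\mu/d$, so $q_\mu=|w_\mu|^2\bigl(1-\mu^2(d-1)/d^2\bigr)$. As $d\ge2$, there is nothing to prove if $\lambda_2\le2$. Otherwise $q_{\lambda_2}>0$ by Proposition \ref{prop:phi}(c), so $\lambda_2^2<d^2/(d-1)\le d+2$. Then $q_{\lambda_3}\ge0$, and the same proposition gives $\lambda_3\le2$.
\end{proof}

\begin{lem}\label{lem:row}
Assume that $d$ is sufficiently large. Then $s=2d+O(1)$, and there is a row $i_0$ with $|N(i)\cap N(i_0)|=O(1)$ for all rows $i\ne i_0$. Moreover $\varphi(0)=O(d^{-2})$.
\end{lem}

\begin{proof}
Call two rows $i,k$ \emph{close} if $|N(i)\setminus N(k)|\le16$. This relation is symmetric. We claim that among any three rows $1,2,3$ two are close. For $J\subseteq\{1,2,3\}$, let $n_J$ count the columns whose set of neighbours among these rows is $J$. As the degrees agree,
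\[
n_1-n_{23}=n_2-n_{13}=n_3-n_{12}=:\delta .
\]
Put $m_1=\min(n_1,n_{23})$ and define $m_2,m_3$ likewise. Then $|N(1)\setminus N(2)|=m_1+m_2+|\delta|$, and similarly for the other pairs.

The Gram matrix of the three rows has an eigenvalue at most $4$ by Lemma \ref{lem:two}. The columns include $|\delta|$ copies of the three singletons or of the three pairs. Each copy contributes a matrix with least eigenvalue $1$ to the Gram matrix, so $|\delta|\le4$. The columns also include $\min(m_1,m_2)$ copies of $\{1\},\{2\},\{2,3\},\{1,3\}$, each contributing a matrix with least eigenvalue $2-\sqrt2$. So $\min(m_1,m_2)\le6$. By symmetry two of the $m_a$ are at most $6$, and the claim follows.

Hence there are rows $i_0,i_1$, possibly equal, such that every row is close to one of them. The neighbours of each column have total weight $1$, so at most $16\kappa=16s/d$ columns lie outside $N(i_0)\cup N(i_1)$. This means
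\[
s(1-16/d)\le2d-|N(i_0)\cap N(i_1)|.
\]
As $s\ge2d$, we get $s=2d+O(1)$ and $|N(i_0)\cap N(i_1)|=O(1)$. If each of $i_0,i_1$ were close to another row, the Gram matrix of these four rows would have two eigenvalues $2d+O(1)$, contrary to Lemma \ref{lem:two}. So we may assume that all rows other than $i_0$ are close to $i_1$. This gives the assertion about $i_0$.

The rows $i_0,i_1$ show that $\lambda_2^2\ge d-O(1)$. Also $\lambda_1^2\ge rd^2/s\ge d^2/3$ by Proposition \ref{prop:phi}(d). Since $\lambda_3\le2$, Lemma \ref{lem:match} gives $\varphi(-1)\le5^3/(\lambda_1^2\lambda_2^2)=O(d^{-3})$. As $n=O(d)$, Proposition \ref{prop:phi}(e) gives $\varphi(0)=O(d^{-2})$.
\end{proof}

\begin{thm}\label{thm:b}
An admissible graph whose rows all have the same degree satisfies $n=O(1)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:two} and Theorem \ref{thm:a} it suffices to bound $d$. Assume that $d$ is large and take $i_0$ from Lemma \ref{lem:row}. Put $h=s-2d=O(1)$, $Y_0=N(i_0)$ and $Y_1=Y\setminus Y_0$.

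Let $F$ be the graph joining each row $i\ne i_0$ to its $G$-neighbours in $Y_0$ and to its $G$-non-neighbours in $Y_1$. The rows of $F$ have degree $O(1)$. Up to the signs of columns, the biadjacency matrix $\Phi$ of $F$ differs from a submatrix of $R$ by a matrix of rank one. So $k(\Phi)\le3$, and Lemma \ref{lem:delete} gives a set $Z$ of $O(1)$ vertices with $F-Z$ cyclotomic.

We use the weights as a test vector for $\Phi$. Put $\beta_i=d\omega_i$ for rows $i\ne i_0$, and put $\gamma=d(1-\omega_{i_0})$ and $\tau=2\gamma+h$. Lemma \ref{lem:weights} and $\kappa=s/d$ give
\begin{equation}\label{eq:beta}
\sum_i\beta_i=d+h+\gamma,\qquad
(\Phi^\top\beta)_j=\begin{cases}\gamma,&j\in Y_0,\\ \gamma+h,&j\in Y_1.\end{cases}
\end{equation}
Summing over $Y_0$ gives $d\gamma=O(d+h+\gamma)$, so $\gamma=O(1)$. The entries of $\Phi^\top\beta$ therefore sum to $d\tau+O(1)$. By Cauchy--Schwarz, $\sum_{j\in Y}\omega_j^2\ge s/d^2$. Multiplying Proposition \ref{prop:phi}(b) by $d^2$, we obtain
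\[
(d-\gamma)^2+|\beta|^2+s\le d^2\varphi(0)+d(s-d).
\]
By Lemma \ref{lem:row} this gives
\begin{equation}\label{eq:norm}
|\beta|^2\le d(\tau-2)+O(1).
\end{equation}

Call a row of $F$ \emph{good} if it lies outside $Z$, has no $F$-neighbour in $Z$, and has $F$-degree at most $3$. We claim that the other rows of positive $F$-degree have total $\beta$-weight $O(1)$. By \eqref{eq:beta}, each of them has weight $O(1)$, and so do all rows adjacent to a given column taken together. This deals with the rows in $Z$ or adjacent to $Z$. Any remaining row is the centre of a component $K_{1,4}$ of $F-Z$. Two of its leaves lie both in $Y_0$ or both in $Y_1$. They have different neighbourhoods in $G$ by Proposition \ref{prop:conn}(a), so one of them is $F$-adjacent to a row in $Z$. There are only $O(1)$ such columns, and the claim follows.

Let $\beta'$ be the restriction of $\beta$ to the good rows. The entries of $\Phi^\top\beta'$ still sum to $d\tau+O(1)$. This sum is at most $3\sum_i\beta_i$, so
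\[
\tau\le3+O(1/d).
\]
On the other hand $|\Phi^\top\beta'|\le2|\beta'|$, because $F-Z$ is cyclotomic. Cauchy--Schwarz and \eqref{eq:norm} give
\[
\frac{(d\tau+O(1))^2}{2d+h}\le|\Phi^\top\beta'|^2\le4d(\tau-2)+O(1).
\]
Thus $\tau^2\le8\tau-16+O(1/d)$, that is, $(\tau-4)^2=O(1/d)$. For large $d$ the two estimates on $\tau$ contradict each other.
\end{proof}

\subsection{Graphs with bounded degrees on one side}

\begin{thm}\label{thm:c}
An admissible graph whose rows have degree at most $\Delta$ satisfies $\log n=O(\Delta^3)$.
\end{thm}

\begin{proof}
Assume $n>8$. Since $|E|\le\Delta n$, Corollary \ref{cor:few} and Lemma \ref{lem:delete} give a set $Z$ of $O(\Delta^2n/\log n)$ vertices such that $G-Z$ is cyclotomic. At most $\Delta|Z|$ columns lie in $Z$ or have a neighbour in $Z$. By Proposition \ref{prop:dominate} there are $O(|Z|)$ other columns. Proposition \ref{prop:phi}(d) now gives $n\le4s=O(\Delta^3n/\log n)$.
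\end{proof}

\end{document}
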